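\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{prob}[theor]{Problem}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Hall--Higman type theorem for classical groups]
{A short proof of the Hall--Higman type theorem for semisimple elements of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $V$ an irreducible $G$-module over an algebraically closed field $\FF$ of characteristic $\ell\geq 0$. For $g\in G$, write $d_V(g)$ for the degree of the minimal polynomial of $g$ on $V$, and $o(g)$ for the least $N\geq1$ such that $g^N$ is scalar on $V$. Then $d_V(g)\leq o(g)$. By Theorem B of Hall and Higman \cite{HH} and its coprime analogue due to Shult \cite{Sh}, the two numbers are close for $p$-elements of suitable $p$-soluble groups. This suggests the following problem.

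\begin{prob}
For $G$ close to simple and $o(g)=p^a$, decide when $d_V(g)\leq p^{a-1}(p-1)$.
\end{prob}

For semisimple elements of classical groups in cross characteristic, Tiep and Zalesskii \cite{TZ1} reduced the possibilities to a short list. Their proof builds on the work of Di Martino and Zalesskii \cite{DZ} on elements of parabolic subgroups, and of Zalesskii \cite{Z} on cyclic Sylow subgroups. It also uses Lusztig series and the Brou\'e--Michel theorem, results on quadratic pairs and on symmetric groups, decomposition numbers of $Sp_4(q)$, modular character tables, and a computer calculation. Refinements, which rely on \cite{TZ1}, appear in \cite{TZ2,TZ3}. The purpose of this paper is to give a much shorter proof that needs none of the results just listed.

Let $q$ be a power of a prime $r\neq\ell$. Let $\mathcal C(q)$ be the family of insoluble groups $G$ with $X\leq G\leq\tilde X$, where $(X,\tilde X)$ is one of
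\[
\begin{array}{ll}
(SL^\eps_n(q),GL^\eps_n(q)),\ n\geq2; & (Spin_{2n+1}(q),\Gamma^+(W)),\ n\geq3,\ q\text{ odd};\\[2pt]
(Sp_{2n}(q),CSp_{2n}(q)),\ n\geq2; & (Spin^\pm_{2n}(q),\Gamma(W)),\ n\geq4.
\end{array}
\]
Here $\eps=+$ for linear and $\eps=-$ for unitary groups, $W$ is the natural module, and $\Gamma(W)$, $\Gamma^+(W)$ are the Clifford group and its even part. The \emph{Weil modules} of $X$ are the composition factors of dimension $>1$ of the reductions of its complex Weil representations. For $SL_2(q)$ we include those of $SU_2(q)$. A $G$-module is called Weil if its $X$-constituents are. A \emph{pseudoreflection} is a matrix similar to $\diag(\alpha,\beta,\dots,\beta)$ with $\alpha\neq\beta$.

\begin{center}
{\sc Table I}\\[4pt]
\begin{tabular}{|l|c|l|}\hline
$X$ & order of $q$ mod $p$ & further condition\\ \hline
$SL_n(q)$, $n\geq3$ & $n$ & $p=(q^{n/2}+1)/(2,q+1)$ if $n$ is even\\
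$SU_n(q)$, $n\geq3$ & $4\lfloor(n-1)/2\rfloor+2$ & \\
$Sp_{2n}(q)$, $n\geq1$ & $2n$ & $p=(q^n+1)/(2,q+1)$\\
$Spin^+_{2n}(q)$, $n\geq4$ & $2n-2$ & $p=(q^{n-1}+1)/(2,q+1)$ if $n$ is odd\\
$Spin^-_{2n}(q)$, $n\geq4$ & $2n$ & $p=(q^n+1)/(2,q+1)$ if $n$ is even\\ \hline
\end{tabular}
\end{center}

The first theorem contains \cite[Theorem 1.2]{TZ1}.

\begin{theor}\label{main1}
Let $G$ be a quasi-simple quotient of one of the groups $X\neq SL_3(2)$, let $V$ be a nontrivial irreducible $\FF G$-module, and let $g\in G\setminus Z(G)$ have prime order $p\neq r$. Then one of the following holds.

{\rm(i)} $d_V(g)=p$.

{\rm(ii)} $p>2$, $d_V(g)=p-1$, $G/Z(G)$ has cyclic Sylow $p$-subgroups, and $(X,p)$ is in Table {\rm I}.

{\rm(iii)} $X=SU_n(q)$, $p=q+1$ is a Fermat prime, $V$ is a Weil module, and $d_V(g)=p-1$. Either $n=3$, or $g$ is the image of a pseudoreflection and $p\nmid n$.

{\rm(iv)} $X\cong SL_n(q)$ with $n$ prime, $p=(q^n-1)/(q-1)$, and $V$ is a Weil module with $\dim V=d_V(g)=p-2$. Either $n>2$ and $\ell=p$, or $n=2$ and $q$ is even.
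\end{theor}

It follows from the main theorem, which is \cite[Theorem 1.3]{TZ1} together with \cite[Proposition 6.10]{TZ1}.

\begin{theor}\label{main2}
Let $G\in\mathcal C(q)$, let $V$ be an irreducible $\FF G$-module of dimension $>1$, and let $g\in G$ satisfy $o(g)=p^a>1$ for a prime $p\neq r$. Then one of the following holds.

{\rm(i)} $d_V(g)>p^{a-1}(p-1)$.

{\rm(ii)} $o(g)=p>2$, $d_V(g)=p-1$, $G/Z(G)$ has cyclic Sylow $p$-subgroups, and $(X,p)$ is in Table {\rm I}.

{\rm(iii)} $X=SU_n(q)$, $o(g)=p=q+1$ is a Fermat prime, $g$ lies in a torus $GU_1(q)^n$, $V$ is a Weil module, and $d_V(g)=p-1$. Either $n=3$ or $g$ is a pseudoreflection.

{\rm(iv)} $X=SU_n(q)$, $a\geq2$, $n\equiv1\pmod{p^{a-1}}$, $p=q+1$ is a Fermat prime, $g^{p^{a-1}}$ is a pseudoreflection, and $V$ is a Weil module. Either $d_V(g)=p^{a-1}(p-1)$, or $(n,p^a,q)=(4,9,2)$ and $d_V(g)=5$.

{\rm(v)} $X\cong SL_n(q)$ with $n$ prime, $o(g)=p=(q^n-1)/(q-1)$, and $V$ is a Weil module with $\dim V=d_V(g)=p-2$. Either $n>2$ and $\ell=p$, or $n=2$ and $q$ is even.

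{\rm(vi)} $G=SL_3(2)$, $o(g)=7$, and $\dim V=d_V(g)=3$.
\end{theor}

In particular, $d_V(g)\geq\varphi(o(g))-1$ outside case (vi), where $\varphi$ is Euler's function. Four remarks compare this statement with \cite{TZ1}.

(a) Cases (ii) and (v) occur here only with $a=1$. This slight sharpening also follows from \cite{Z,TZ3}.

(b) Case (vi) clearly occurs. It is missing from \cite[Theorem 1.3]{TZ1}, although $SL_3(2)$ is set aside in Theorem 1.2 there.

(c) In \cite{TZ1}, $o(g)$ is the order modulo $Z(G)$. This agrees with our definition unless $q$ is odd, $G\leq\Gamma(W)$ is not contained in $\Gamma^+(W)$, $X$ acts on $V$ through $\Omega(W)$, and a power of $g$ induces $-1$ on $W$. That power is noncentral but scalar on $V$, so the order has to be read as we define it.

(d) The groups $Spin_{2n+1}(q)$ are absent from the list in \cite[Proposition 6.10]{TZ1}, but the proof given there does not treat them, and they reappear as possible exceptions in \cite[Theorem B(II)(c)]{TZ3}. Theorem \ref{spin} shows that they are not exceptions.

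Our method is to locate one small subgroup normalized by $g$ and read off the bound from it. The subgroup is usually abelian, of Heisenberg type, or of type $A_1$. Three observations remove most of the case analysis. First, if $g^k$ centralizes such a subgroup, the bound it gives can be multiplied by a Hall--Higman bound for $g^k$ (Lemma \ref{product}). This handles both the prime $2$ and the divisors of $q+1$. Second, for odd $p\mid q-\eps$, an irreducible $p$-element of $GL_n^\eps(q)$ acts on a second Singer cycle as a generator of the Galois group (Lemma \ref{kummer}). This replaces \cite[Theorem 5.4, Lemma 5.5]{TZ1}. Third, the regular elements that remain can be treated directly from the Deligne--Lusztig character formula (\S4).

Besides textbook material, we quote lower bounds for degrees \cite{LS,GT}, and two results \cite{Ge,GMST} that identify an exceptional unitary module as a Weil module. Each is stated where it is used. Throughout, $p\neq r$, and $Q$ denotes a power of $r$. For an $r$-group $A$ we write $V=V^A\oplus[V,A]$. If $U\leq W$ is nondegenerate, $X(U)$ is the subgroup $SU(U)$, $Sp(U)$ or $Spin(U)$ of $X$. We use the standard description of semisimple elements of classical groups \cite{Wa} freely.

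\section{Some preliminaries}

In the first four lemmas, $V$ is any module for a finite group, $g$ is a $p$-element, $N>1$ is a power of $p$ with $g^N$ scalar on $V$, and $h=g^{N/p}$. If $\ell=p$, then $(g-1)^{N/p}=h-1$. Hence
\begin{equation}\label{modp}
\ell=p\ \text{ and }\ d_V(h)=p\quad\Longrightarrow\quad d_V(g)>\varphi(N).
\end{equation}

\begin{lemma}\label{restrict}
Suppose that $g$ normalizes a subgroup $Y$ which is generated by $r$-elements and acts nontrivially on $V$. Then $Y$ acts nontrivially on some $Y\la g\ra$-composition factor $M$ of $V$. Any such $M$ satisfies $d_M(g)\leq d_V(g)$ and the following.

{\rm(i)} If $g$ acts on $Y$ as an element $y\in Y$, then $g$ is a scalar multiple of $y$ on $M$.

{\rm(ii)} If $Y$ is a central quotient of $SL^\eps_n(Q)$ and $g$ acts on it as a $p$-element $x\in GL^\eps_n(Q)$, then $d_M(g)=d_{\tilde M}(x)$ for an irreducible $GL^\eps_n(Q)$-module $\tilde M$ that is nontrivial on $SL^\eps_n(Q)$.
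\end{lemma}

\begin{proof}
An $r$-element that is trivial on all composition factors is trivial on $V$, so $M$ exists. Part (i) is Schur's lemma. For (ii), let $k$ be the order of $x$ modulo $SL^\eps_n(Q)$. Then $g^kx^{-k}$ is scalar on $M$. After rescaling $g$, we may view $M$ as a module for the normal subgroup $\la SL^\eps_n(Q),x\ra$ of $GL^\eps_n(Q)$. Choose $\tilde M$ above $M$. The centralizer of $x$ covers $GL^\eps_n(Q)/SL^\eps_n(Q)$, so $\tilde M$ is a sum of conjugates of $M$ under this centralizer.
\end{proof}

The next two lemmas are versions of the Hall--Higman--Shult theorem. The count of endomorphisms in the second goes back to \cite{HH}.

\begin{lemma}\label{abelian}
If $g$ normalizes a finite abelian $\ell'$-subgroup $A\leq GL(V)$ which $h$ does not centralize, then $d_V(g)=N$.
\end{lemma}

\begin{proof}
Some eigenspace of $A$ is moved by $h$, so its $\la g\ra$-orbit has length $N$. A nonzero vector in it has $N$ linearly independent images.
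\end{proof}

\begin{lemma}\label{hh}
Suppose that $g$ normalizes a finite $r$-subgroup $R\leq GL(V)$ of class at most $2$ which $h$ does not centralize, and that $d_V(g)<N$.

{\rm(i)} If $Z(R)$ consists of scalars, then $d_V(g)=N-1$ and $|[R/Z(R),h]|=(N-1)^2$.

{\rm(ii)} In general, $d_V(g)\geq N-k$ for some $k\mid N$ such that $N/k-1$ is a power of $r$ greater than $1$. Thus $d_V(g)\geq\varphi(N)$, and $d_V(g)\geq3N/4$ if $p=2$.
\end{lemma}

\begin{proof}
(i) Commutation is a nondegenerate $g$-invariant pairing on $R/Z(R)$. By coprime action it remains nondegenerate on $\bar E=[R/Z(R),h]\neq1$. Write $|\bar E|=s^2$, and let $E$ be the preimage of $\bar E$. A minimal nontrivial $g$-invariant subgroup of $\bar E$ is not isotropic, by Lemma \ref{abelian}. So it is a symplectic $\FF_r$-space, of order $s_1^2$ say, on which $g$ is irreducible of order $N$. Hence $N\mid s_1+1$ and $s\geq N-1$.

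Let $M$ be an $E\la g\ra$-composition factor of $V$. It is an extension of the unique irreducible $E$-module with the given central character. So $\dim M=s$, and the elements of $\bar E$ index a decomposition of $\End(M)$ into lines. Conjugation by $g$ fixes one line and permutes the others in orbits of length $N$. The centralizer of $g$ in $\End(M)$ therefore has dimension at most $1+(s^2-1)/N$. By the Jordan form, this dimension is a sum of $d_M(g)$ squares of integers whose sum is $s$. Thus
\[
\frac{s^2}{N-1}\leq\frac{s^2}{d_M(g)}\leq1+\frac{s^2-1}{N}.
\]
The outer inequality says $s\leq N-1$, so equality holds throughout.

(ii) Take an $R\la g\ra$-composition factor $M$ on which $[R,h]$ is nontrivial. Let $M=\bigoplus_{i=0}^{k-1}g^iM_0$ be its decomposition into $R$-homogeneous components. Then $d_M(g)=k\,d_{M_0}(g^k)$, so $k<N$. Apply (i) to $g^k$ and the image of $R$ in $GL(M_0)$.
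\end{proof}

\begin{lemma}\label{product}
Suppose that $g$ normalizes $Y$ and that $g^k$ centralizes $Y$, where $k$ is a power of $p$. Let $Z\leq Y$ be an $r$-subgroup with $[V,Z]\neq0$, and put $d_0=d_{[V,Z]}(g^k)$. Assume $d_M(g)\geq\delta$ for every $Y\la g\ra$-composition factor $M$ of $V$ that is nontrivial on $Y$. Then
\[
d_V(g)\geq\delta d_0\ \text{ if }\ell\neq p,\qquad d_V(g)\geq k(d_0-1)+\delta\ \text{ if }\ell=p.
\]
\end{lemma}

\begin{proof}
If $\ell\neq p$, then $Z$ is nontrivial on $d_0$ eigenspaces of $g^k$, and each of them carries at least $\delta$ eigenvalues of $g$. If $\ell=p$, then $Z$ is nontrivial on the $Y\la g\ra$-submodule $(g^k-1)^{d_0-1}V=(g-1)^{k(d_0-1)}V$, so $(g-1)^{\delta-1}$ does not annihilate it.
\end{proof}

The following is part of \cite[Lemma 2.12]{TZ1}. We give a proof that works in every characteristic.

\begin{lemma}\label{tensor}
Let $x_i\in GL(M_i)$ satisfy $x_i^p=1$ for $i=1,2$. If $d_{M_1}(x_1)+d_{M_2}(x_2)>p$, then the minimal polynomial of $x_1\otimes x_2$ has degree $p$.
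\end{lemma}

\begin{proof}
Otherwise $\sum_{j=0}^{p-1}\zeta^jx_1^j\otimes x_2^j=0$ for some $\zeta$ with $\zeta^p=1$. The matrix entries of $x_i^j$, as functions of $j$, span a subspace of $\FF^p$ of dimension $d_{M_i}(x_i)$. These two subspaces are orthogonal for the nondegenerate form $\sum_j\zeta^ja_jb_j$, a contradiction.
\end{proof}

\begin{lemma}\label{ti}
Let $p>2$, and let $T$ be an abelian subgroup of a finite group $Y$ with cyclic Sylow $p$-subgroup $D=\la x\ra\neq1$. Assume $C_Y(y)=T$ for all $1\neq y\in D$, and put $t=|T:Z(Y)|$. Let $V$ be an irreducible $\FF Y$-module, and let $g\in D$ satisfy $d_V(g)<|g|$. Then
\begin{equation}\label{power}
d_V(x)\leq|D|-|D:\la g\ra|,
\end{equation}
and the following hold.

{\rm(i)} If $\ell=p$, then $\dim V\leq t\,d_V(x)/|D|$.

{\rm(ii)} Let $\ell$ be arbitrary and $\dim V\leq t\,d_V(x)/|D|$. If $\dim V\geq t-1$, or if $\dim V=t-2$ with $t$ odd, then $|g|=t$ and $d_V(g)=\dim V$.
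\end{lemma}

\begin{proof}
We have $d_V(x)\leq|D:\la g\ra|\,d_V(g)$, which gives (\ref{power}).

(i) Put $H=N_Y(D)$. Then $H/T$ is cyclic of order dividing $p-1$, and $D$ is a trivial intersection Sylow subgroup of $Y$. By (\ref{power}), $V|_H$ has no projective summand, so it is indecomposable by the Green correspondence. As $D$ is cyclic and normal in $H$, it is uniserial; see \cite{Al} for both facts. Hence $V/(x-1)V$ is irreducible for $H$, and multiplicity-free for $T$ because $H/T$ is cyclic. So $x$ has a single Jordan block on each eigenspace of $T_{p'}$. There are at most $t/|D|$ such eigenspaces.

(ii) We have $\dim V\leq t-t/|D|$, which forces $t=|D|$. Then $d_V(x)=\dim V\geq|D|-2$, and (\ref{power}) gives $\la g\ra=D$.
\end{proof}

Now let $G$ and $V$ be as in Theorem \ref{main2}. Since $G/X$ is abelian, the kernel of $X$ on each constituent of $V|_X$ is central. In particular, $r$-subgroups of $X$ act faithfully.

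Let $U\neq0$ be a totally singular subspace of $W$ (any proper subspace in the linear case), and let $R_U$ be the unipotent radical of its stabilizer. In the linear case $R_U\cong\Hom(W/U,U)$ is abelian. Otherwise $R_U$ has a central subgroup $Z_U$ with $R_U/Z_U\cong\Hom(U^\perp/U,U)$. Here $Z_U$ is the space of Hermitian, symmetric or alternating forms on $U^*$, for $X$ unitary, symplectic or orthogonal respectively. It follows that a semisimple element which stabilizes $U$ and centralizes $R_U$ is scalar on $W$.

If $\dim U=1$ and $X$ is orthogonal, or symplectic with $q$ even, then $R_U$ is abelian. For $X\not\cong SL_2(q)$, call $U$ a \emph{root subspace} if either $\dim U=1$ and $X$ is unitary or symplectic with $q$ odd, or $\dim U=2$ and $X$ is orthogonal. Then $Z_U$ is a long root subgroup, and commutation makes $R_U/Z_U$ a nondegenerate symplectic $\FF_q$-space. Applying Lemma \ref{hh}(i) to a nontrivial eigenspace of $Z_U$, we get:

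\begin{corol}\label{root}
Let $y\in G$ be a $p$-element with $o(y)=N_0>1$, such that $y^{N_0/p}$ is not scalar on $W$. Suppose that $y$ stabilizes a root subspace $U$ and centralizes $Z=Z_U$. If $d_{[V,Z]}(y)<N_0$, then
\[
d_{[V,Z]}(y)=N_0-1=q^j,\quad\text{where }\ 2j=\dim_{\FF_q}[R_U/Z,\,y^{N_0/p}].
\]
\end{corol}

\section{Two groups of low rank}

The first result is well known; compare \cite[Lemmas 3.3--3.5]{TZ1}.

\begin{lemma}\label{sl2}
Let $K$ be $SL_2(Q)$ or $PSL_2(Q)$ with $Q\geq4$, and let $(p,\ell)\neq(2,2)$. Suppose that a $p$-element $g$ acts on $K$ as an element of order $N$ of $PGL_2(Q)$. Let $M$ be an irreducible $K\la g\ra$-module, nontrivial on $K$, with $d_M(g)<N$. Then either $N=Q+1$ and $d_M(g)\geq N-2$, or $N=(Q+1)/2$ and $d_M(g)=N-1$. If $\ell=p$ or $Q$ is even, then $d_M(g)=\dim M$.
\end{lemma}

\begin{proof}
By Lemma \ref{abelian}, $g$ normalizes no root subgroup. So it acts as a $p$-element $x$ of a torus $T=\FF_{Q^2}^*$ of $GL_2(Q)$. If $\ell=p$, apply Lemma \ref{ti} to $SL_2(Q)$, with $t=(Q+1)/(2,Q+1)$ and $\dim M\geq(Q-1)/(2,Q-1)$.

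Let $\ell\neq p$, and pass to $\tilde M$ by Lemma \ref{restrict}(ii). Every irreducible Brauer character of $GL_2(Q)$ in cross characteristic lifts to characteristic $0$. By the character table, a character of degree $Q+1-i$, $0\leq i\leq2$, contains all but $i$ of the $Q+1$ characters of $T$ above its central character. Each of the $N$ possible eigenvalues of $x$ is the value of $(Q+1)/N$ of these characters. The claims follow, since $\tilde M$ is irreducible on $K$ when $Q$ is even.
\end{proof}

In particular, if $p=2\neq\ell$, then always $d_M(g)\geq3N/4$.

\begin{propo}\label{su3}
Let $G=GU_3(q)$ and $5\leq p\mid q+1$, and let $V$ be an irreducible $\FF G$-module of dimension $>1$. Suppose that $g\in GU_1(q)^3$ has distinct eigenvalues, $o(g)=p$, and $d_V(g)<p$. Then $\ell=p=q+1$, $V$ is a Weil module, and $d_V(g)=p-1$.
\end{propo}

\begin{proof}
After multiplying by a scalar, $g$ lies in the diagonal subgroup $E\cong C_p\times C_p$ of $X$. Let $K=SU_2(q)$ act on the first two coordinates. Let $Z$ be a root subgroup of $K$, and $R$ the Sylow $r$-subgroup of $X$ with centre $Z$. By Lemma \ref{sl2}, $q+1$ is $p$ or $2p$.

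1) Let $\ell\neq p$. The characters of $E$ in $V$ form an $S_3$-invariant subset $\Lambda$ of the plane $\Irr(E)$. An element $y=\diag(\omega,\omega,\omega^{-2})\neq1$ of $E$ centralizes $K$, and by Corollary \ref{root} it has at least $p-1\geq4$ eigenvalues on $[V,Z]$. Apply Lemma \ref{sl2} to the corresponding eigenspaces in $V$. We obtain four lines $\lambda(y)=\mathrm{const}$, on each of which $\Lambda$ misses at most one point if $q$ is odd, and at most two if $q$ is even.

By assumption $\Lambda$ misses a whole line $\lambda(g)=\mathrm{const}$, and hence its $S_3$-images. None of these is parallel to the four lines. Now $S_3$ is irreducible on $E$. If $q$ is even, so is a $3$-cycle, since then $p\equiv2\pmod 3$. Thus $\Lambda$ misses two nonparallel lines, and three pairwise nonparallel lines if $q$ is even. One of our four lines avoids their intersection points, and it has too many missing points.

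2) Let $\ell=p$ and $q=2p-1$. By Lemma \ref{sl2}, all nontrivial $K$-composition factors of $V$ have dimension $(q-1)/2$. As $q\equiv1\pmod4$, the central involution $z$ of $K$ is $-1$ on such modules, and hence on $[V,Z]$. Then $R=[R,z]$ is trivial on $[V,Z]$, which is absurd.

3) Let $\ell=p=q+1$. By Lemma \ref{sl2}, $V|_K$ has no composition factor of dimension $q+1$. So the torus of order $q-1$ in $N_K(Z)$ is trivial on $V^Z$. It moves every nontrivial linear character of $R$, so none of these occurs in $V$.

By \cite{Ge}, an irreducible $p$-Brauer character of $X$ is trivial, or the Weil character of degree $q^2-q$, or the one remaining constituent of the Steinberg character, or induced from a Borel subgroup, or of defect zero. The last kind has $d_V(g)=p$. The third and fourth kinds contain nontrivial linear characters of $R$; for the third, note that the Steinberg character is regular on $R$ and the first two contain none. So $V$ is the Weil module.

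We finish as in \cite{TZ1}. The complex character of degree $q^2-q$ is rational-valued, so it is afforded by a lattice over the integers $\mathcal O$ of an unramified extension of $\QQ_p$. The kernel of $1+g+\dots+g^{p-1}$ is a nonzero pure sublattice, and it is free over the discrete valuation ring $\mathcal O[\zeta_p]$. Its reduction has Jordan blocks of size $p-1$.
\end{proof}

\section{Regular semisimple elements}

Let $Y=\mathbf Y^F$ with $\mathbf Y$ simple and simply connected in characteristic $r$, and let $p>2$. Let $\mathbf T$ be an $F$-stable maximal torus such that $T=\mathbf T^F$ has a cyclic Sylow $p$-subgroup $D=\la x\ra\neq1$, and $C_{\mathbf Y}(y)=\mathbf T$ for all $1\neq y\in D$. Then $W_T=N_Y(\mathbf T)/T$ acts semiregularly on $D\setminus\{1\}$, and so on $\Irr(D)\setminus\{1\}$.

We use the following facts from \cite{DL}; see also \cite[Chapter 7]{C}. The generalized character $R_\theta$ attached to $\theta\in\Irr(T)$ has degree $\pm|Y:T|_{r'}$, and $(R_\theta,R_{\theta'})=|\{w\in W_T:\theta^w=\theta'\}|$. For a Jordan decomposition $su$,
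\begin{equation}\label{char}
R_\theta(su)=\frac1{|C_Y(s)|}\sum_{y\in Y,\ y^{-1}sy\in T}\theta(y^{-1}sy)\,Q^{C_{\mathbf Y}(s)}_{y\mathbf Ty^{-1}}(u).
\end{equation}
The Green function $Q_T=Q^{\mathbf Y}_{\mathbf T}$ is integer-valued, and
\begin{equation}\label{green}
\sum_uQ_T(u)=|Y:T|,\qquad\sum_uQ_T(u)^2=|W_T|\,|Y:T|.
\end{equation}
Sums over $u$ always run over unipotent elements.

The dichotomy in the next theorem is found in \cite[Theorem 4.2]{TZ1} and, in sharper form, in \cite{TZ3}, where it is derived from the Brou\'e--Michel theorem. The direct proof below also yields formula (\ref{value}).

\begin{theor}\label{regular}
Let $\ell\neq p$, and let $V$ be an irreducible $\FF Y$-module with Brauer character $\beta$ such that $1<d_V(x)<|D|$. Then one of the following holds.

{\rm(i)} $\dim V=d_V(x)$.

{\rm(ii)} $d_V(x)=|D|-1$ and
\begin{equation}\label{value}
-\frac{\beta(1)}{|D|-1}=\frac{|T|}{|Y|}\sum_uQ_T(u)\beta(u).
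\end{equation}
\end{theor}

\begin{proof}
Write $T=T_{\ell'}\times T_\ell$, with $T_\ell=1$ if $\ell=0$. Let $\theta\in\Irr(T_{\ell'})$ be nontrivial on $D$. For $\eta\in\Irr(T_\ell)$, the $\chi_{\theta\eta}=\pm R_{\theta\eta}$ are distinct irreducible characters. By (\ref{char}) they agree on $\ell$-regular elements, and their sum vanishes elsewhere. The $\ell$-part of $|Y|/\chi_\theta(1)$ is $|T_\ell|$, so the sum of their central idempotents is $\ell$-integral. Hence they form a union of $\ell$-blocks.

Suppose that $\beta$ lies in such a union. Then $\chi_\theta$ reduces to a multiple of $\beta$. By (\ref{char}), $\chi_\theta|_D=k\rho\pm\sum_{w\in W_T}\theta^w|_D$, where $\rho$ is the regular character and the $\theta^w|_D$ are distinct and nontrivial. Some character of $D$ is missing, so $\chi_\theta|_D$ is multiplicity-free. This gives (i).

Otherwise $\beta$ is orthogonal, on the $\ell$-regular elements, to all these $R_\theta$. For $s\in T_{\ell'}$ put
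\[
f(s)=\frac{|T|}{|C_Y(s)|}\sum_{u\in C_Y(s)}Q^{C_{\mathbf Y}(s)}_{\mathbf T}(u)\,\beta(su).
\]
By (\ref{char}), the orthogonality says that $\sum_sf(s)\overline{\theta(s)}=0$ whenever $\theta$ is nontrivial on $D$. So $f$ is constant on $D$, that is, $\beta(y)=f(y)=f(1)$ for $1\neq y\in D$. All nontrivial characters of $D$ thus have the same positive multiplicity in $V$. The trivial one must be missing, so $\beta(1)+(|D|-1)f(1)=0$. This is (ii).
\end{proof}

\begin{corol}\label{coxeter}
Let $Y$ be $SL^\eps_n(q)$ with $n\geq3$ odd, $Sp_{2n}(q)$ with $n\geq2$, or $Spin^-_{2n}(q)$ with $n\geq4$. Suppose that the order of $q$ modulo $p$ is $n$ in the linear case and $2n$ otherwise. Let $g\in Y$ be a $p$-element and $V$ an irreducible $\FF Y$-module of dimension $>1$. Then one of the following holds.

{\rm(i)} $d_V(g)\geq|g|-1$.

{\rm(ii)} $Y=SL_n(q)$, $Z(Y)=1$, $\ell=p$, $|g|=(q^n-1)/(q-1)$, and $V$ is a Weil module with $\dim V=d_V(g)=|g|-2$.

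{\rm(iii)} $Y=SL_3(2)$, $|g|=7$ and $\dim V=d_V(g)=3$.
\end{corol}

\begin{proof}
We are in the setting above, with $g\in D$ and $|T|=(q^n-\eps)/(q-\eps)$ or $q^n+1$. Put $t=|T:Z(Y)|$. By \cite{LS}, $\dim V\geq|T|-1$ for $SU_n(q)$, and $\dim V\geq(q^n-1)/2$ for $Sp_{2n}(q)$ with $q$ odd. For the other symplectic and spin groups $\dim V>q^n$, with two exceptions: $Sp_4(2)\cong S_6$ has $\dim V\geq4$, and $Sp_6(2)$ has no prime $p$ as in the statement. So $\dim V\geq t-1$ in all these cases.

For $SL_n(q)$ with $(n,q)\neq(3,2),(3,4)$, \cite{GT} gives $\dim V\geq|T|-2$, with equality only if $\ell$ divides $|T|$ and $V$ is a Weil module. The same is true for $SL_3(2)$, apart from its modules of dimension $3$. For $SL_3(4)$, the $15$ conjugate nontrivial characters of $R_U$, $\dim U=1$, give $\dim V\geq15>t$. Note that $t$ is odd in the linear case.

Suppose $d_V(g)<|g|$. If Theorem \ref{regular}(ii) holds, then (\ref{power}) gives $\la g\ra=D$, and (i) follows. Otherwise Theorem \ref{regular}(i) or Lemma \ref{ti}(i) applies, and Lemma \ref{ti}(ii) completes the proof.
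\end{proof}

For odd-dimensional spin groups, (\ref{value}) can be refuted. Step 1) below is an instance of the exchange of roots familiar from automorphic forms \cite{GRS}.

\begin{theor}\label{spin}
Let $Y=Spin_{2n+1}(q)$ with $n\geq3$ and $q$ odd, and let $q$ have order $2n$ modulo $p$. Then $d_V(g)=|g|$ for every $p$-element $g\in Y$ and every nontrivial irreducible $\FF Y$-module $V$.
\end{theor}

\begin{proof}
1) Write $W=E_n$ and $E_{j+1}=\la e_j,f_j\ra\perp E_j$ for $0\leq j<n$, with hyperbolic pairs $e_j,f_j$. Put $Y_j=Spin(E_j)$ for $j\geq1$ and $Y_0=1$, so that $|Y_j|=|SO(E_j)|$.

For a singular vector $0\neq e\in E_{j+1}$, the radical $R(e)$ of the stabilizer of $\la e\ra$ in $Y_{j+1}$ consists of the Siegel transformations $\tau(e,z)$, $z\in e^\perp/\la e\ra$. Fix a nontrivial additive character $\psi$ of $\FF_q$. The characters of $R(e)$ are $\psi_y:\tau(e,z)\mapsto\psi((z,y))$ with $y\in e^\perp/\la e\ra$. Define $Y_j$-modules by $M_n=V$ and $M_j=M_{j+1}^{R(e_j)}$.

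For $R(e)\leq Y_n$ and $y\neq0$, the multiplicity of $\psi_y$ in $V$ depends only on the norm $c\in\FF_q$ of $y$. Call it $m_c$, and put $m=\sum_cm_c>0$. Each norm is taken by at least $q^{n-1}(q^{n-1}-1)$ nonzero vectors of $E_{n-1}$, so
\begin{equation}\label{dim}
\dim V\geq q^{n-1}(q^{n-1}-1)\,m.
\end{equation}

We claim that, for every $j\geq1$ and every $R(e)\leq Y_j$, a character $\psi_y$ with $y\neq0$ of norm $c$ has multiplicity at most $m_c$ in $M_j$. Use downward induction on $j$. Let $v\in M_j$ be a $\psi_y$-eigenvector, with $y$ represented in $E_j$. It is fixed by $\tau(e,\FF_qe_j)\leq R(e_j)$. So under the larger group $R(e)\leq Y_{j+1}$ it decomposes as $v=\sum_{b\in\FF_q}v_b$, where $v_b\in M_{j+1}$ belongs to $\psi_{y+be_j}$. The elements $\tau(e_j,z)$ with $z\in E_j\cap e^\perp$ fix $v$, $e$ and $e_j$, and send $y$ to $y-(y,z)e_j$. They therefore permute the $v_b$ transitively. Hence $v\mapsto v_0$ is injective, and the claim follows.

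2) Let $\beta_j$ be the Brauer character of $M_j$, and put
\[
\mu=\dim M_0,\qquad\nu_j=\frac1{|Y_j|}\sum_{u\in Y_j}|\beta_j(u)-\mu|^2.
\]
Thus $\nu_0=0$. Let $R=R(e_j)$, and let $u\in Y_j$ be unipotent. For $s\in R$, only the $R$-eigenspaces fixed by $u$ contribute to $\beta_{j+1}(su)$. Parseval's identity and 1) give
\[
\frac1{|R|}\sum_{s\in R}|\beta_{j+1}(su)-\mu|^2\leq|\beta_j(u)-\mu|^2+\sum_{0\neq y\in E_j,\ uy=y}m_{c(y)}^2,
\]
where $c(y)$ is the norm of $y$. Every unipotent element of $Y_{j+1}$ lies in a conjugate of the stabilizer of $\la e_j\ra$, which has order $(q-1)|R||Y_j|$. Consequently
\[
(q-1)\nu_{j+1}\leq\nu_j+\sum_c\kappa_{j,c}\,m_c^2,
\]
where $\kappa_{j,c}|Y_j|$ counts the pairs $(u,y)$ with $u\in Y_j$ unipotent, $0\neq y\in E_j$ of norm $c$, and $uy=y$.

Clearly $\kappa_{0,0}=0$ and $\kappa_{0,c}\leq2$. For $j\geq1$, $\kappa_{j,c}$ is the proportion of unipotent elements in the stabilizer of $y$ in $SO(E_j)$. This stabilizer is $SO^\pm_{2j}(q)$ if $c\neq0$, and an $r$-group extended by $SO_{2j-1}(q)$ if $c=0$. By Steinberg's theorem, the proportion in a special orthogonal group $H$ of rank $i$ is $|H|_r/|H|_{r'}\leq(q-1)^{-i}$. So $\kappa_{j,c}\leq(q-1)^{-j}$ for $c\neq0$, and $\kappa_{j,0}\leq(q-1)^{1-j}$. Summing over $j$, we get
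\begin{equation}\label{mean}
(q-1)^n\nu_n\leq(n-1)(q-1)m_0^2+(n+1)\sum_{c\neq0}m_c^2\leq(n-1)(q-1)m^2.
\end{equation}

3) Suppose $d_V(g)<|g|$. Here $|T|=q^n+1$ and $|W_T|=2n$, and $\dim V>|T|$ by (\ref{dim}). By Lemma \ref{ti}(i) and Theorem \ref{regular}, $\ell\neq p$ and (\ref{value}) holds. Using (\ref{green}) and the Cauchy--Schwarz inequality,
\[
\frac{\dim V}{|D|-1}+\mu=\frac{|T|}{|Y|}\Bigl|\sum_uQ_T(u)(\beta_n(u)-\mu)\Bigr|\leq\sqrt{2n|T|\nu_n}.
\]
With (\ref{dim}) and (\ref{mean}), this yields
\[
q^{2n-2}(q^{n-1}-1)^2(q-1)^{n-1}\leq2n(n-1)(q^n+1)(|D|-1)^2.
\]
If $n=3$, then $|D|-1\leq q^2-q$, so $q^2(q^2-1)^2\leq12(q^3+1)$. This is false for $q\geq3$. If $n\geq4$, then $|D|-1<q^n/2$, so
\[
n(n-1)>\frac{2(q^{n-1}-1)^2(q-1)^{n-1}}{q^2(q^n+1)}>\frac95\,q^{n-4}(q-1)^{n-1}>14\cdot6^{n-4},
\]
which is also false.
\end{proof}

By restriction, the same conclusion holds for $Spin^+_{2n+2}(q)$ with $q$ odd.

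\section{Irreducible elements}

\begin{lemma}\label{kummer}
Let $2<p\mid q-\eps$, let $n>1$ be a power of $p$, and let $(n,q,\eps)\neq(3,2,-)$. Let $x\in GL^\eps_n(q)$ be a $p$-element with characteristic polynomial $t^n-\alpha$, as is the case for every irreducible $p$-element. Then $d_M(x)=n$ for every irreducible $GL^\eps_n(q)$-module $M$ of dimension $>1$.
\end{lemma}

\begin{proof}
An eigenvalue of an irreducible $p$-element has order $n(q-\eps)_p$, so its $n$th power lies in the ground field. This explains the form of the polynomial. Put $h=x^{n/p}$. By Lemma \ref{abelian}, it suffices to find an $x$-invariant abelian $\ell'$-subgroup $A$ with $[A,h]$ noncentral. We may replace $x$ by any element with the same characteristic polynomial.

If $\ell\neq p$, take for $x$ the monomial matrix $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto\alpha e_1$, and for $A$ the group of diagonal $p$-elements.

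If $\ell=p$, identify the natural module with $\FF_{q^n}$, or with $\FF_{q^{2n}}$ and its Hermitian trace form. Let $C\leq GL_n^\eps(q)$ be the multiplicative subgroup of order $q^n-\eps$, and let $\sigma\in GL_n^\eps(q)$ generate the Galois group over the ground field. For $c\in C$, the characteristic polynomial of $c\sigma$ is $t^n-c^{(q^n-\eps)/(q-\eps)}$. So we may take $x=c\sigma$ for a suitable $c$. Then $[C,h]$ has order $(q^n-\eps)/(q^{n/p}-\eps)$. This number has $p$-part $p$, exceeds $p$, and is congruent to $p$ modulo $q-\eps$. It therefore has a prime divisor not dividing $q-\eps$, and $A=C_{p'}$ works.
\end{proof}

\begin{propo}\label{irred}
Let $p>2$. Let $Y\neq SL_2(2),SL_3(2)$ be one of $SL^\eps_n(q)$ with $p\nmid q-\eps$, $Sp_{2n}(q)$, or $Spin^-_{2n}(q)$ with $p\nmid q+1$. If $1\neq x\in Y$ is an irreducible $p$-element and $M$ is an irreducible $\FF Y$-module of dimension $>1$, then $d_M(x)\geq|x|-2$.
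\end{propo}

\begin{proof}
The natural module is the field generated by $x$, and any invariant form is a trace form. So $x$ lies in the usual field extension subgroups.

If $Y$ is $SL_{2k}(q)$, $Sp_{2k}(q)$, or $Spin^-_{2k}(q)$ with $k$ even, then $|x|$ divides $q^k+1$ and $x$ lies in a central quotient of $SL_2(q^k)$. In the last case we use $\Omega_4^-(q^{k/2})\cong PSL_2(q^k)$. Lemma \ref{sl2} now applies. If $Y=Spin^-_{2k}(q)$ with $k$ odd, then $x$ is an irreducible element of $SU_k(q)$.

This leaves $SL^\eps_n(q)$ with $n$ odd. Let $e>1$ be the order of $\eps q$ modulo $p$. Then $n=ep^b$ for some $b$, and $x\in SL^\eps_e(Q)$ with $Q=q^{p^b}$. As $\eps Q$ still has order $e$ modulo $p$, Corollary \ref{coxeter} applies to this subgroup.
\end{proof}

From now on $G$, $V$, $g$ are as in Theorem \ref{main2}, $N=o(g)$ and $h=g^{N/p}$. We make four reductions.

First, the $p'$-part of $g$ is scalar on $V$, so we take $g$ to be a $p$-element. By (\ref{modp}) we may assume $(p,\ell)\neq(2,2)$.

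Second, if $X\cong SL_2(q)$, then Lemma \ref{sl2} gives (i), (ii) or (v) of the theorem. For even $q$, note that $G=X\times Z(G)$ and that the modules of dimension $q-1$ are Weil modules of $SU_2(q)$. So assume $X\not\cong SL_2(q)$.

Third, if $X=SL^\eps_n(q)$, we may take $G=GL^\eps_n(q)$. Indeed, an irreducible module for this group lying above $V$ is a sum of conjugates of $V$ under the centralizer of $g$.

Fourth, let $p>2$, and let $p\nmid q-\eps$ if $X=SL^\eps_n(q)$. Then $G/XZ(G)$ and $Z(X)$ are $p'$-groups, so we take $g\in X$ with $|g|=N$.

\begin{propo}\label{cyclic}
In the situation of the fourth reduction, let $N=p$. Suppose that $g$ is irreducible on $W_1=[W,g]$ and that $W_0=W^{\la g\ra}$ has no nonzero singular vector ($W_0=0$ in the linear case). If $d_V(g)<p$, then {\rm(ii)}, {\rm(v)} or {\rm(vi)} of Theorem \ref{main2} holds.
\end{propo}

\begin{proof}
In the unitary case $\dim W_1$ is odd, $\dim W_0\leq1$, and $q$ has order $2\dim W_1$ modulo $p$. In the other cases this order is $\dim W_1$. In the symplectic case $W_0=0$. In the orthogonal case $W_1$ has minus type and $\dim W_0\leq2$. Theorem \ref{spin} excludes $\dim W_0=1$, and $W$ has plus type if $\dim W_0=2$. This gives the first two columns of Table I, and the order formulas show that the Sylow $p$-subgroups are cyclic.

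Whenever the third column imposes a condition, the proof of Proposition \ref{irred} places $g$ in a central quotient of $SL_2(q^k)$, where $2k=\dim W_1$. Lemma \ref{sl2} then gives $p=(q^k+1)/(2,q+1)$.

If $X=SL_n(q)$ with $n$ odd, Corollary \ref{coxeter} gives (ii), (v) or (vi). In case (v), $G=X\times Z(G)$, and $n$ is prime because $(q^n-1)/(q-1)$ is. In all other cases the same corollary gives $d_V(g)\geq p-1$, when applied to a suitable subgroup containing $g$. Use $Sp_n(q)$ for $SL_n(q)$ with $n$ even, $SU_k(q)$ for an orthogonal $W_1$ of dimension $2k$ with $k$ odd, and $X(W_1)$ otherwise.
\end{proof}

\begin{theor}\label{linear}
Theorem \ref{main2} holds if $X=SL_n(q)$.
\end{theor}

\begin{proof}
If $g$ is reducible, it normalizes an abelian radical $R_U$, and $d_V(g)=N$ by Lemma \ref{abelian}. So let $g$ be irreducible. If $2<p\mid q-1$, then $n$ is a power of $p$ and Lemma \ref{kummer} applies. For other odd $p$, use Proposition \ref{cyclic} if $a=1$. If $a\geq2$, then $N-2>\varphi(N)$, so Proposition \ref{irred} suffices.

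Let $p=2$. Then $n\geq4$ is a power of $2$, and $g\in GL_2(Q)$ with $Q=q^{n/2}\equiv1\pmod8$. Since $(Q+1)_2=2$, the element $g^2$ is scalar over $\FF_Q$. So it is reducible on $W$, and $d_V(g^2)=N/2$. Moreover, $g$ is antidiagonal in some $\FF_Q$-basis, so it inverts a diagonal element $y\in SL_2(Q)$ of order $8$. As $y^2$ is nontrivial on $V$, $g$ interchanges two eigenspaces of $y$, and so has a pair of eigenvalues $\pm\zeta$. Hence $d_V(g)>d_V(g^2)=N/2$.
\end{proof}

\section{Reducible elements and the end of the proof}

In this section $X$ is unitary, symplectic or orthogonal. We quote the following special case of \cite[Theorem 3.2]{GMST}.

\smallskip
(W) \emph{Let $G=GU_n(q)$ be insoluble with $n\geq3$, and let $V$ be an irreducible $\FF G$-module of dimension $>1$. If $y\in G$ is a pseudoreflection with $d_V(y)<o(y)=p$, then $V$ is a Weil module.}

\begin{lemma}\label{pseudo}
In Corollary \ref{root}, let $p>2$ and $d_{[V,Z]}(y)<N_0$. Assume that $N_0\mid q+1$, or that $N_0=p$ and $X$ is unitary. Then $X$ is unitary, $N_0=q+1$, and $z=y^{N_0/p}$ is a pseudoreflection.
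\end{lemma}

\begin{proof}
We have $N_0=q^j+1$. So $q$ is even and $X$ is not symplectic, and $j=1$ if $N_0\mid q+1$.

Suppose that $X$ is orthogonal. Then $z$ has determinant $1$ on $U$. If $z\neq1$ on $U$, then $2j\geq\dim U^\perp/U\geq4$. If $z=1$ on $U$, then $j=\dim[W,z]\geq2$. Both contradict $j=1$.

So $X$ is unitary. Then $z$ acts by the same scalar $\lambda$ on $U$ and on $W/U^\perp$, and $j$ is the rank of $z-\lambda$. Hence $p$ divides $|GU_j(q)|$. If $j>1$, then $q^j+1=p$ is prime, so $j$ is even and $p\nmid|GU_j(q)|$. Thus $j=1$.
\end{proof}

The next lemma does the work of \cite[3.6--3.10]{TZ1}, and its first half uses the same idea.

\begin{lemma}\label{both}
Let $W_1$, $W_2$ be perpendicular nondegenerate subspaces of $W$, of dimension at least $4$ in the orthogonal case, such that the groups $Y_i=X(W_i)$ are quasi-simple. Then some $Y_1Y_2$-composition factor of $V$ is nontrivial on both $Y_1$ and $Y_2$.
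\end{lemma}

\begin{proof}
Since $r$-groups act semisimply and $Y_2$ is generated by $r$-elements, it suffices to find an $r$-subgroup $A\leq Y_1$ such that $Y_2$ is nontrivial on $[V,A]$. Let $U\leq W_1$ be a singular line, and put $R=R_U$.

In the unitary and symplectic cases take $A=Z_U$. Then $A\leq[R,Y_2]$. If $R$ is nonabelian, this follows by taking commutators. If $R$ is abelian, it holds because $Sp(W_2)$ preserves no quadratic form polarizing to the given form. So if $Y_2$ were trivial on the $R$-invariant space $[V,A]\neq0$, then $A$ would be trivial there too, which is absurd.

In the orthogonal case take $A=R\cap Y_1$, and identify characters of $R$ with vectors of $U^\perp/U$. Those occurring in $V$ include all nonzero vectors of some norm. Since $W_2$ has nonzero vectors of every norm, one of them is $y_1+y_2$ with $0\neq y_1\in(U^\perp\cap W_1)/U$ and $0\neq y_2\in W_2$. Its eigenspace lies in $[V,A]$ and is moved by $Y_2$.
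\end{proof}

\begin{propo}\label{two}
If $p=2$, then $d_V(g)>N/2$.
\end{propo}

\begin{proof}
Here $q$ is odd and $\ell\neq2$. We use induction on $N$, the case $N=2$ being clear.

1) If $h$ is scalar on $W$, which can happen only in a Clifford group, its two eigenspaces on $V$ are $X\la g\ra$-modules. On their constituents $o(g)=N/2$, so by induction each eigenspace carries more than $N/4$ eigenvalues of $g$. So assume that $h$ is not scalar on $W$. By Lemma \ref{hh}(ii), we may also assume that $g$ stabilizes no nonzero totally singular subspace.

Then $W$ is an orthogonal sum of irreducible nondegenerate subspaces $W_i$, whose dimensions are powers of $2$. In the unitary case these dimensions are odd, and so equal to $1$. In the other cases they are at most $2$. Indeed, if $\dim W_i=2k>2$, then an eigenvalue $\lambda$ satisfies $\lambda^{q^k+1}\in\FF_q$. As $q^k+1\equiv2\pmod4$, we get $\lambda^2\in\FF_q$, a contradiction.

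2) Let $q=3$. By 1), $g^4$ is scalar on $W$, so $N=4$. If $d_V(g)=2$, then $g$ acts on $V$ as a polynomial in $h$. Now $h$ is an involution modulo scalars and $X$ has rank at least $2$, so $h$ centralizes some $u\in X$ of order $3$. Then $[g,u]\in Z(X)$, whence $[g,u]=1$. So $g$ stabilizes the nonzero totally singular subspace $[W,u]\cap W^{\la u\ra}$, a contradiction.

3) Let $q>3$. Then $g$ normalizes a subgroup $K\cong SL_2(q)$ containing a long root subgroup $Z$. In the unitary case take $X(W_1\perp W_2)$, and in the symplectic case take $X(W_1)$. In the orthogonal case the eigenspaces for $\pm1$ are anisotropic, so at least two summands, say $W_1$ and $W_2$, are planes. They have minus type, and $g$ has determinant $1$ on each. Take a factor of $X(W_1\perp W_2)=Spin_4^+(q)$.

Let $k$ be the order of the automorphism that $g$ induces on $K$. By Lemma \ref{sl2}, we may take $\delta=3k/4$ in Lemma \ref{product}. By Corollary \ref{root}, $d_0\geq3N/(4k)$. Hence $d_V(g)\geq9N/16>N/2$.
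\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{linear} and Proposition \ref{two}, we may assume that $X$ is not linear, $p>2$, and $d_V(g)\leq\varphi(N)$.

1) \emph{Suppose that $N=p$ and $g$ stabilizes a totally singular subspace $U\neq0$.} Take $U$ minimal. By Lemma \ref{abelian}, $R_U$ is nonabelian and $g$ centralizes $Z_U$. So either $g$ is scalar on $U$ and $\dim U=1$, or $X$ is orthogonal, $\dim U=2$ and $\det(g|_U)=1$. In the latter case $p\mid q+1$. In both cases $U$ is a root subspace. Corollary \ref{root} shows that $d_V(g)=p-1$ and that $q$ is even, so $X$ is not symplectic. Lemma \ref{pseudo} and (W) now give (iii).

2) \emph{Suppose that $X$ is unitary or orthogonal, $p\mid q+1$, and $g^{q+1}\neq1$.} Apart from the fixed space in the orthogonal case, each homogeneous component of $W$ is a nondegenerate Hermitian space over some $\FF_{q^{2k}}$, with $k$ a power of $p$, on which $g$ is scalar. Take $k$ maximal, so $k>1$, and let $W_1$ be a nondegenerate $\FF_{q^{2k}}$-line in such a component. Viewing $W_1$ as a Hermitian space over $\FF_{q^2}$, we obtain a subgroup $Y=SU_k(q)$ of $X$. It contains a long root subgroup $Z$ of $X$, and $g$ acts on it as an irreducible element of $GU_k(q)$. The element $g^k$ centralizes $Y$, and $N_0=o(g^k)=N/k$ divides $q+1$. Put $d_0=d_{[V,Z]}(g^k)$.

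2a) Let $(k,q)\neq(3,2)$. By Lemmas \ref{restrict} and \ref{kummer}, we may take $\delta=k$ in Lemma \ref{product}. So $d_V(g)\geq kd_0$, and $d_0\leq N_0(1-1/p)$. By Lemma \ref{pseudo} and Corollary \ref{root}, $X$ is unitary and $d_0=N_0-1=q$. It follows that $N_0=p=q+1$, that $h=g^k$ is a pseudoreflection, and that $d_V(g)=\varphi(N)$.

The $(n-1)$-dimensional eigenspace of $h$ contains $W_1$, so all its irreducible constituents have dimension $k$. Thus $n\equiv1\pmod k$, where $k=p^{a-1}$. Finally, $d_V(h)<p$. For $\ell=p$ this is (\ref{modp}). For $\ell\neq p$, the eigenvalues of $g$ are already exhausted on $p-1$ eigenspaces of $h$. Now (W) gives (iv).

2b) Let $(k,q)=(3,2)$, so that $|g|=9$. If $N=3$, then $X$ is unitary and $W$ is homogeneous of dimension at least $2$ over $\FF_{64}$, so we are in case 1). Let $N=9$. The map $\lambda\mapsto\lambda^4$ on the summands $\FF_{64}$ of $W$ defines an isometry of order $3$, which lies in $G$ and conjugates $g$ to $g^4$. So if $\ell\neq3$, each eigenvalue $\neq1$ of $h$ gives three eigenvalues of $g$. With (\ref{modp}), this shows for every $\ell$ that $d_V(h)=3$ would imply $d_V(g)\geq7$.

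Hence $d_V(h)=2$. As in 2a), $X$ is unitary, $d_0=2$, $h$ is a pseudoreflection, $n\equiv1\pmod3$, and $V$ is a Weil module. Since $[Y,g]=Y$, we may take $\delta=2$. Then $d_V(g)\geq3+2$: for $\ell=3$ by Lemma \ref{product}, and otherwise by counting on the two eigenspaces of $h$. If $n>4$, the large eigenspace of $h$ contains a singular $\FF_{64}$-line, and Lemma \ref{hh}(ii) gives $d_V(g)\geq6$. So (iv) holds.

3) \emph{Suppose that $a\geq2$ and we are not in case {\rm2)}.} We show that $d_V(g)\geq N-2$, which contradicts $d_V(g)\leq\varphi(N)$.

First let $X$ be unitary or orthogonal with $p\mid q+1$. Then $g^{q+1}=1$, so $q\geq8$. The element $g$ induces an automorphism of order $N$ on some subgroup $SL_2(q)$. In the unitary case, use two eigenvectors of $g$ on which $h$ has different eigenvalues. In the orthogonal case, use a factor of $X(W_1\perp W_2)$, where $W_1$, $W_2$ are invariant planes of minus type and $h\neq1$ on $W_1$. Now apply Lemma \ref{sl2}.

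In the remaining cases $g\in X$. Choose an irreducible $\la g\ra$-submodule $U$ of $W$ on which $h\neq1$. If $U$ is nondegenerate, apply Proposition \ref{irred} to $X(U)$. Otherwise $U$ is totally singular. As $X$ is symplectic or $p\nmid q+1$, either $R_U$ is abelian or $h$ acts nontrivially on $Z_U$. Lemma \ref{abelian} then gives $d_V(g)=N$.

4) \emph{Suppose that $N=p$ and we are in neither case {\rm1)} nor case {\rm2)}.} We use the tensor product argument of \cite{TZ1}. Suppose that $g$ stabilizes subspaces $W_1$, $W_2$ as in Lemma \ref{both}, and acts on each $Y_i$ as a noncentral element $g_i\in Y_i$ of order $p$ to which Lemma \ref{sl2} or Proposition \ref{irred} applies. On a suitable composition factor $M_1\otimes M_2$ of $V$, $g$ is a scalar multiple of $g_1\otimes g_2$, and $d_{M_i}(g_i)\geq\max(2,p-2)$. By Lemma \ref{tensor}, $d_V(g)=p$. So no such pair $W_1$, $W_2$ exists.

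4a) Let $X$ be unitary with $p\mid q+1$. Then $g$ is diagonal in an orthonormal basis, with distinct eigenvalues. If $n\geq4$, then $p\geq5$ and $q\geq4$, and two coordinate planes form a forbidden pair. So $n=3$. Lemma \ref{kummer} excludes $p=3$, and Proposition \ref{su3} gives (iii).

4b) In the remaining cases $g\in X$ and $W=W_0\perp W_1\perp\dots\perp W_s$. Here the fixed space $W_0$ has no nonzero singular vector, and $W_1,\dots,W_s$ are irreducible and nondegenerate of the same dimension. If $s=1$, then Proposition \ref{cyclic} completes the proof.

Let $s\geq2$. Then $W_1$, $W_2$ form a forbidden pair, unless $X(W_1)$ is $Sp_2(2)$, $Sp_4(2)$ or $Spin_2^-(q)$. The first two groups have a single class of elements of order $p$. So some isometry $W_1\to W_2$ commutes with $g$, and its graph puts us in case 1). In the third case $s\geq3$, since $\dim W\geq7$. Then $g$ acts on $X(W_1\perp W_2\perp W_3)=Spin_6^-(q)\cong SU_4(q)$ as an element of order $p\mid q+1$ lying in no proper parabolic subgroup. By 4a) and Lemma \ref{restrict}, $d_V(g)=p$, a contradiction.
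\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main2} to $X$ and a preimage of $g$. If $\diag(\alpha,\beta,\dots,\beta)\in SU_n(q)$ with $\alpha\neq\beta$, then $\beta^n\neq1=\beta^{q+1}$. So the prime $p=q+1$ does not divide $n$.
\end{proof}

\end{document}
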